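\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tz}{\tilde z}
\newcommand{\tu}{\tilde u}
\newcommand{\tE}{\tilde E}
\newcommand{\tB}{\tilde B}
\newcommand{\tj}{\tilde\jmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Energy decay and asymptotic profiles for large solutions of the Navier--Stokes--Maxwell equations}
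\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the incompressible Navier--Stokes--Maxwell equations with Ohm's law in $\R^d$, $d=2,3$, for large times and large data. In the plane, we prove that the energy tends to zero for every initial velocity in $L^2$ and every initial electromagnetic field in $H^s$, $s>0$. In space, we prove the same for restricted Leray solutions of arbitrary energy, provided the gradient of the initial field is small. In both cases the energy decays at the rate of the linear flow, up to the rate $t^{-d/2}$. This threshold is optimal, and it is one power of $t$ short of Wiegner's threshold for the Navier--Stokes equations. The reason is that the field transfers momentum to the fluid. This adds a term to the asymptotic profile, which we identify. The proof is a Fourier splitting argument in which Ohmic damping replaces the missing magnetic diffusion.
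\end{abstract}

\section{Introduction}

This paper deals with the behavior as $t\to+\infty$ of large solutions of the Navier--Stokes--Maxwell equations. In the plane, global solutions of any size have been available since the work of Masmoudi \cite{Mas}. To our knowledge, it has remained open whether their energy tends to zero. We prove that it does, and we find the optimal rates and the asymptotic profile. The same proof applies to a class of three-dimensional weak solutions of arbitrary energy.

The equations describe a viscous conducting fluid when the displacement current, which magnetohydrodynamics neglects, is retained. We refer to \cite{ASR} for their derivation from kinetic theory. In $\R^d$, $d=2,3$, they read
\begin{equation}\label{NSM}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\mu\Delta u+j\times B, &&\dive u=0,\\
&\partial_tE-\curl B=-j, &&j=E+u\times B,\\
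&\partial_tB+\curl E=0, &&\dive B=0.
\end{aligned}
\right.
\end{equation}
The velocity $u$, the electric field $E$, the magnetic field $B$ and the current $j$ take values in $\R^3$. When $d=2$ we set $\partial_3=0$. The viscosity $\mu$ is positive. The speed of light and the conductivity have been made equal to one by a choice of units, see Section~\ref{sec:further}. We write $z=(u,E,B)$, we denote the initial data by $z_0=(u_0,E_0,B_0)$, and $\|\cdot\|$ is the $L^2$ norm. Smooth solutions satisfy
\begin{equation}\label{energy}
\frac12\frac{\rm d}{{\rm d}t}\|z\|^2+\mu\|\nabla u\|^2+\|j\|^2=0.
\end{equation}

Three features set the problem apart from the Navier--Stokes case. The field $(E,B)$ solves a hyperbolic system, so it gains no regularity. The dissipation in \eqref{energy} controls neither $E$ nor $B$, but only the nonlinear combination $E+u\times B$, and the energy does not bound $u\times B$ in $L^2$. Finally, the Lorentz force $j\times B$ is not a divergence.

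We begin with the linear system
\begin{equation}\label{LIN}
\partial_tu_L=\mu\Delta u_L,\qquad \partial_tE_L-\curl B_L=-E_L,\qquad \partial_tB_L+\curl E_L=0,
\end{equation}
with $\dive u_L=\dive B_L=0$. Its solution with data $z_0$ is denoted by $z_L$. The relevant assumption on the data is
\begin{equation}\label{hyp}
\|e^{t\Delta}u_0\|^2+\|e^{t\Delta}(B_0-\curl E_0)\|^2=O(t^{-\Gamma})\qquad\text{as }t\to+\infty.
\end{equation}
The following statement is a form of the classical diffusive behavior of damped waves. We prove it in Section~\ref{sec:linear}.

\begin{theorem}\label{th:lin}
Let $z_0\in L^2_\sigma\times L^2\times L^2_\sigma$. Then
\[
\|B_L(t)-e^{t\Delta}(B_0-\curl E_0)\|\le \frac Ct\,\|(E_0,B_0)\|\qquad\text{for }t\ge1.
\]
If \eqref{hyp} holds with $0\le\Gamma\le2$, then $\|z_L(t)\|^2\lesssim(1+t)^{-\Gamma}$ and $\|E_L(t)\|^2\lesssim(1+t)^{-1-\Gamma}$.
\end{theorem}

For the nonlinear system, we call $z_0\in L^2_\sigma\times L^2\times L^2_\sigma$ \emph{admissible} in the following two cases.
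\begin{itemize}
\item[(H2)] $d=2$ and $(E_0,B_0)\in H^s$ for some $s\in(0,1)$.
\item[(H3)] $d=3$, $(E_0,B_0)\in H^s$ with $s=1$, and
\[
\|z_0\|\,\|\nabla(E_0,B_0)\|\le \exp\bigl(-C_*(1+\|z_0\|^2)\bigr),
\]
where $C_*=C_*(\mu)$ is the constant fixed in the Appendix.
\end{itemize}
Condition (H2) involves no smallness. Condition (H3) is of the type introduced by Ars\'enio and Gallagher \cite{AG}. It allows any velocity in $L^2$, and also fields of large energy if they vary slowly.

We work with \emph{restricted Leray solutions}, that is, with limits of the Friedrichs approximations of \eqref{NSM}; see Definition~\ref{def:res}. They exist for all admissible data. In the plane nothing is lost by this choice: by the uniqueness part of \cite{Mas}, the restricted Leray solution is Masmoudi's solution.

To state the main result, set
\begin{equation}\label{omega}
\omega_\Gamma(t)=
\begin{cases}
(1+t)^{1/2-\Gamma}&\text{if }0<\Gamma<1,\ \Gamma\ne\frac12,\\
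\log(e+t)&\text{if }\Gamma=\frac12,\\
(1+t)^{-1/2}\log(e+t)&\text{if }\Gamma=1,\\
(1+t)^{-1/2}&\text{if }1<\Gamma\le\frac32.
\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Let $z_0$ be admissible and let $z$ be a restricted Leray solution of \eqref{NSM}.
\begin{itemize}
\item[i)] We have $\sup_{t\ge0}\|(E,B)(t)\|_{H^s}<\infty$, and $\|z(t)\|\to0$ as $t\to+\infty$.
\item[ii)] If \eqref{hyp} holds with $0<\Gamma\le d/2$, then $\|z(t)\|^2=O(t^{-\Gamma})$.
\item[iii)] Keep the assumption of ii). If $\Gamma>\frac12$, then $j\times B\in L^1(\R_+\times\R^d)$, and we set
\[
F(x)=\int_0^\infty(j\times B)(x,t)\dd t.
\]
If $\Gamma\le\frac12$, we set $F=0$. Then, for $t\ge1$,
\[
\|u(t)-e^{\mu t\Delta}(u_0+\P F)\|^2+\|(E-E_L)(t)\|^2+\|(B-B_L)(t)\|^2\lesssim t^{-d/2}\,\omega_\Gamma(t)^2.
\]
\end{itemize}
\end{theorem}

For $0<\Gamma<d/2$, part iii) gives $\|z-z_L\|^2=o(t^{-\Gamma})$. The rate in ii) is therefore attained whenever the linear flow attains it. For the Navier--Stokes equations, Wiegner \cite{Wie} proved the analogue of ii) up to $\Gamma=d/2+1$. The next theorem shows that here one cannot go beyond $d/2$. We denote the heat kernel by $G_t$.

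\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[a)] In the setting of Theorem~\ref{th:main} iii), let $\Gamma>\frac12$ and $M=\int_{\R^d}F\dd x$. Then
\[
\big\|z(t)-z_L(t)-\big(\P(M G_{\mu t}),0,0\big)\big\|=o(t^{-d/4}).
\]
\item[b)] For $d=2$ and for $d=3$ there are admissible data in the Schwartz class, with $u_0=0$, such that $\|z_L(t)\|$ decays exponentially while every restricted Leray solution satisfies
\[
\lim_{t\to+\infty}t^{d/2}\|z(t)\|^2=\frac{d-1}{d\,(8\pi\mu)^{d/2}}\,\Bigl|\int_{\R^d}E_0\times B_0\dd x\Bigr|^2>0.
\]
\end{itemize}
\end{theorem}

Let us compare these results with earlier ones. The bounds for the $H^s$ norm of large planar solutions obtained in \cite{Mas} and \cite{AG} grow with time, and they do not yield decay. See also \cite{AHS} for fluids of variable density. Small solutions were constructed in \cite{IK,GIM}, and the stability of small time-periodic flows was studied in \cite{ILM}. The closest work on decay is that of Houamed, Ibrahim and Said-Houari \cite{HIS}. They obtain optimal rates, uniformly in the speed of light, when $d\ge3$ and the data are small in $\dot H^{d/2-1}$ and belong to $\dot B^{-d/2}_{2,\infty}$. See also Said-Houari \cite{SH}, where the faster decay of the linear electric field is established. Theorem~\ref{th:main} covers the plane with no restriction on the size of the data. In space it covers weak solutions with arbitrary finite energy velocity. It gives less than \cite{HIS} on derivatives, which we do not estimate pointwise in time. For magnetohydrodynamics, where $B$ solves a parabolic equation, the decay of large solutions is classical \cite{SSS}.

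Our starting point is the recent paper of Brandolese, Braz e Silva, Busuioc, Iftimie and Perusato \cite{BBBIP} on micropolar fluids without spin viscosity. Their idea is that a damping term can stand in for a missing diffusion in Schonbek's Fourier splitting \cite{Sch}. They apply it to approximate solutions and to their difference with the linear flow, and then transfer the bounds to restricted Leray solutions, a notion that goes back to \cite{Lem}. We follow this plan, with $E$ in the role of their microrotation $w$ and $j$ in the role of their dissipated quantity $\curl u-2w$.

Three further steps are needed. First, the damping must be passed from $j$ to $E$ and then to $B$. For $B$ we use a compensating functional in the manner of \cite{UKS}, as is done in \cite{HIS,SH}. For $E$ we use Lemma~\ref{lem:prod}, which requires a Sobolev bound on $B$ independent of time. Second, we prove this bound in the plane. The logarithmic interpolation in that proof comes from \cite{Mas,AG}; what we add is that the damping absorbs the low frequencies of the velocity. Third, the splitting is critical in dimension two. We close it by a Gronwall argument driven by the integrable dissipation; compare \cite{Zha} for the Navier--Stokes equations.

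\begin{remark}
Two cases are not treated: planar fields that are only in $L^2$, and three-dimensional data that violate (H3). Admissibility enters the proof of Theorem~\ref{th:main} only through the bound \eqref{K} below. When $d=3$, that bound with $s=\frac12$ would suffice.
\end{remark}

Here is a simple special case, obtained in Section~\ref{sec:further}. \emph{Let $d=2$, $u_0,B_0\in L^1\cap L^2_\sigma$ and $(E_0,B_0)\in H^s$ with $s>0$. Whatever the size of the data,}
\[
\|u(t)\|^2+\|B(t)\|^2=O(t^{-1}),\qquad \|E(t)\|^2=O\big(t^{-2}(\log t)^2\big).
\]

\subsection*{Notations}
We write $(\cdot,\cdot)$ for the scalar product of $L^2$ and $\|\cdot\|_p$ for the $L^p$ norm. The space $L^2_\sigma$ consists of the divergence-free fields of $L^2$, and $\P$ is the Leray projector. The Fourier transform $\cF f=\widehat f$ is unitary, and $\xi_3=0$ when $d=2$. The projector $\Pi_r$ keeps the frequencies $|\xi|\le r$. We put $f^\flat=\Pi_1f$ and $f^\sharp=f-f^\flat$. The letter $m$ stands both for the function
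\[
m(\xi)=|\xi|(1+|\xi|^2)^{-1/2}
\]
and for the associated Fourier multiplier. Thus $\frac12\min(1,|\xi|^2)\le m^2\le\min(1,|\xi|^2)$, and
\begin{equation}\label{mflat}
\|\nabla f^\flat\|^2+\|f^\sharp\|^2\le2\|mf\|^2.
\end{equation}
We use two standard product laws, see \cite[Chapter 2]{BCD}:
\begin{align}
\|fg\|_{\dot B^{a+b-d/2}_{2,1}}&\le C\|f\|_{\dot H^a}\|g\|_{\dot H^b},&&|a|,|b|<\tfrac d2,\quad a+b>0,\label{P1}\\
\|fg\|_{\dot H^a}&\le C\big(\|f\|_\infty+\|f\|_{\dot H^{d/2}}\big)\|g\|_{\dot H^a},&&0<a<\tfrac d2.\label{P2}
\end{align}
Recall that $\dot B^{a}_{2,1}\subset\dot H^a$. Constants denoted by $C$, or hidden in $\lesssim$, never depend on time or on the approximation parameter $n$.

\section{Restricted Leray solutions for the Navier--Stokes--Maxwell system}\label{sec:res}

For an integer $n\ge1$, consider the Friedrichs approximation
\begin{equation}\label{APP}
\left\{
\begin{aligned}
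&\partial_tu_n-\mu\Delta u_n=\Pi_n\P(j_n\times B_n-u_n\cdot\nabla u_n),\\
&\partial_tE_n-\curl B_n=-j_n,\qquad j_n=E_n+\Pi_n(u_n\times B_n),\\
&\partial_tB_n+\curl E_n=0,\qquad z_n(0)=\Pi_nz_0.
\end{aligned}
\right.
\end{equation}
This is an ordinary differential equation in the Hilbert space $\Pi_n(L^2_\sigma\times L^2\times L^2_\sigma)$. By Bernstein's inequality, its vector field is Lipschitz on bounded sets. Since $\Pi_nj_n=j_n$, we have
\[
(j_n\times B_n,u_n)=-(j_n,u_n\times B_n)=-\|j_n\|^2+(j_n,E_n).
\]
Hence the maximal solution $z_n$ satisfies \eqref{energy}. It is therefore global, $\|z_n(t)\|$ is non-increasing, and
\begin{equation}\label{enn}
\|z_n(t)\|^2+2\int_0^t\big(\mu\|\nabla u_n\|^2+\|j_n\|^2\big)\le\|z_0\|^2.
\end{equation}
Moreover $z_n\in C^1(\R_+;H^k)$ for all $k$, which justifies every computation made on $z_n$ below.

The next bound gives compactness, and it is also the basis of the decay estimates. Its proof uses Lemma~\ref{lem:comp} and is given in the Appendix.

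\begin{proposition}\label{prop:K}
Let $z_0$ be admissible. There is a constant $K$ such that
\begin{equation}\label{K}
\|(E_n,B_n)(t)\|_{H^s}\le K\qquad\text{for all }t\ge0,\ n\ge1.
\end{equation}
For $d=2$, $K$ depends only on $\mu$, $s$ and upper bounds for $\|z_0\|$ and $\|(E_0,B_0)\|_{H^s}$.
\end{proposition}

\begin{definition}\label{def:res}
A \emph{restricted Leray solution} of \eqref{NSM} with data $z_0$ is a limit, in the sense of distributions, of a subsequence of $(z_n)$.
\end{definition}

\begin{proposition}\label{prop:exist}
Let $z_0$ be admissible. Then a restricted Leray solution exists. Any such solution $z$ has the following properties, the limits being taken along the subsequence that defines it.
\begin{itemize}
\item[a)] $z_n(t)\rightharpoonup z(t)$ weakly in $L^2$ for every $t\ge0$, and $z_n\to z$ in $L^2_{\rm loc}([0,\infty)\times\R^d)$.
\item[b)] $j_n\rightharpoonup j:=E+u\times B$ weakly in $L^2(\R_+\times\R^d)$, and $j_n\times B_n\rightharpoonup j\times B$ weakly in $L^1_{\rm loc}([0,\infty)\times\R^d)$.
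\item[c)] $z$ solves \eqref{NSM} in the sense of distributions, $z(0)=z_0$, and $z$ satisfies \eqref{enn} and \eqref{K}.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{enn}, the sequence $(z_n)$ is bounded in $L^\infty(\R_+;L^2)$, so it has convergent subsequences. The products $j_n\times B_n$ and $u_n\cdot\nabla u_n$ are bounded in $L^2(\R_+;L^1)$, and $L^1\subset H^{-2}$. Thus $\partial_tz_n$ is bounded in $L^2(0,T;H^{-2})$ for every $T$. Ascoli's theorem gives the weak convergence at each time. By \eqref{enn} and \eqref{K}, $z_n$ is bounded in $L^2(0,T;H^s)$, and the Aubin--Lions lemma completes the proof of a).

If $\varphi$ is a test function, then $\Pi_n\varphi\to\varphi$ uniformly. The projector $\Pi_n$ can therefore be discarded, in the limit, in front of a term bounded in $L^2(0,T;L^1)$. By a), $u_n\times B_n$ and $u_n\otimes u_n$ converge in $L^1_{\rm loc}$. This identifies the weak limit of $j_n$. Then $j_n\times B_n$ is the product of a weakly and a strongly convergent sequence in $L^2_{\rm loc}$, which proves b). We can now pass to the limit in \eqref{APP}, using divergence-free test functions in the first equation. The bounds in c) follow by weak lower semicontinuity.
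\end{proof}

\section{Pointwise bounds and asymptotic behavior for the linear part}\label{sec:linear}

Let $Z=(E,B)$ solve Maxwell's equations with a given current $j$:
\begin{equation}\label{MAX}
\partial_tE-\curl B=-j,\qquad\partial_tB+\curl E=0,\qquad\dive B=0.
\end{equation}
For each frequency $\xi$ define
\[
q[Z]=\frac{\operatorname{Re}\big(\widehat E\cdot\overline{i\xi\times\widehat B}\big)}{1+|\xi|^2},
\qquad \ell[Z]=|\widehat Z|^2-\tfrac14q[Z].
\]
Since $|\xi|\le\frac12(1+|\xi|^2)$, we have
\begin{equation}\label{equiv}
|q|\le\tfrac14|\widehat Z|^2,\qquad \tfrac{15}{16}|\widehat Z|^2\le\ell\le\tfrac{17}{16}|\widehat Z|^2.
\end{equation}

\begin{lemma}\label{lem:comp}
Solutions of \eqref{MAX} satisfy
\begin{equation}\label{qdot}
\partial_tq\ge\tfrac12m^2|\widehat B|^2-\tfrac12|\widehat\jmath\,|^2-|\widehat E|^2.
\end{equation}
If $j=E+h$, then
\begin{equation}\label{ldot}
\partial_t\ell+\tfrac18\big(|\widehat E|^2+m^2|\widehat B|^2\big)\le2|\widehat h|^2.
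\end{equation}
\end{lemma}

\begin{proof}
As $\xi\cdot\widehat B=0$, we have $|\xi\times\widehat B|=|\xi||\widehat B|$. From \eqref{MAX},
\[
(1+|\xi|^2)\,\partial_tq=|\xi|^2|\widehat B|^2-\operatorname{Re}\big(\widehat\jmath\cdot\overline{i\xi\times\widehat B}\big)-|\xi\times\widehat E|^2.
\]
Thus $\partial_tq\ge m^2|\widehat B|^2-m|\widehat\jmath\,||\widehat B|-|\widehat E|^2$, and \eqref{qdot} follows. If $j=E+h$, then
\[
\partial_t|\widehat Z|^2=-2\operatorname{Re}\big(\widehat\jmath\cdot\overline{\widehat E}\big)\le-|\widehat E|^2+|\widehat h|^2,
\qquad
\partial_tq\ge\tfrac12m^2|\widehat B|^2-2|\widehat E|^2-|\widehat h|^2.
\]
Subtracting one fourth of the second inequality from the first gives \eqref{ldot}.
\end{proof}

Let $S(t,\xi)$ be the matrix defined by $\widehat Z_L(\xi,t)=S(t,\xi)\widehat Z_0(\xi)$, where $Z_L=(E_L,B_L)$ and $Z_0=(E_0,B_0)$.

\begin{lemma}\label{lem:point}
For all $\xi$ and all $t\ge0$,
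\begin{equation}\label{Sa}
|\widehat Z_L|\le\min\big(1,2e^{-m^2t/20}\big)|\widehat Z_0|.
\end{equation}
For $|\xi|\le1$ we also have
\begin{gather}
|\widehat E_L|\le C\big(e^{-t}+|\xi|e^{-|\xi|^2t/40}\big)|\widehat Z_0|,\label{Sb}\\
\big|\widehat B_L-e^{-t|\xi|^2}(\widehat B_0-i\xi\times\widehat E_0)\big|\le C\min\big(|\xi|,(1+t)^{-1}\big)|\widehat Z_0|,\label{Sc}\\
|S(t,\xi)(a,0)|\le C\big(|\xi|+e^{-t}\big)|a|\qquad\text{for }a\in\mathbb C^3.\label{Sd}
\end{gather}
\end{lemma}

\begin{proof}
Here $h=0$. So $|\widehat Z_L|$ is non-increasing, and \eqref{equiv} and \eqref{ldot} give $\partial_t\ell\le-\frac2{17}m^2\ell$. This proves \eqref{Sa}. Next,
\begin{equation}\label{Eduh}
\widehat E_L(t)=e^{-t}\widehat E_0+\int_0^te^{-(t-\tau)}\,i\xi\times\widehat B_L(\tau)\dd\tau,
\end{equation}
and \eqref{Sb} follows from \eqref{Sa}, because $m^2\ge|\xi|^2/2$ for $|\xi|\le1$.

The field $W=B_L-\curl E_L$ satisfies $\partial_tW=\Delta B_L=\Delta W+\Delta\curl E_L$. The difference in \eqref{Sc} is therefore equal to
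\[
i\xi\times\widehat E_L(t)-\int_0^t|\xi|^2e^{-(t-\tau)|\xi|^2}\,i\xi\times\widehat E_L(\tau)\dd\tau.
\]
By \eqref{Sa} its modulus is at most $2|\xi||\widehat Z_0|$. By \eqref{Sb} it is also at most
\[
C\Big(e^{-t}+\big(|\xi|^2+t|\xi|^4\big)e^{-|\xi|^2t/40}\Big)|\widehat Z_0|\le\frac{C}{1+t}|\widehat Z_0|.
\]
This proves \eqref{Sc}. Finally, \eqref{Sd} follows from \eqref{Sb} and \eqref{Sc} with $\widehat B_0=0$.
\end{proof}

By \eqref{Sa} and dominated convergence, $\|z_L(t)\|\to0$ for all data in $L^2$, and $\|z_L^\sharp(t)\|$ decays exponentially. Now apply \eqref{Sa} and \eqref{Sb} on the time interval $[t/2,t]$. With the Cauchy--Schwarz inequality we find that any solution $\bar z=(\bar u,\bar E,\bar B)$ of \eqref{LIN} with $\bar z=\bar z^\flat$ satisfies
\begin{equation}\label{Linf}
\|\bar z(t)\|_\infty^2+(1+t)\|\bar E(t)\|_\infty^2\le C(1+t)^{-d/2}\|\bar z(t/2)\|^2.
\end{equation}

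\begin{proof}[Proof of Theorem~\ref{th:lin}]
The first estimate follows from \eqref{Sc} for $|\xi|\le1$. For $|\xi|>1$ and $t\ge1$, both terms are exponentially small. Assume now \eqref{hyp} with $\Gamma\le2$. Then $\|u_L\|^2+\|B_L\|^2\lesssim(1+t)^{-\Gamma}$. By \eqref{Eduh} the same bound holds for $\|E_L^\flat\|^2$, hence for $\|z_L\|^2$. Applying \eqref{Sa} and \eqref{Sb} on $[t/2,t]$ gives $\|E_L(t)\|^2\le C(1+t)^{-1}\|z_L(t/2)\|^2$, which is the last assertion.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first prove the estimates for the solutions of \eqref{APP}, with constants independent of $n$, and then let $n\to\infty$. The data are admissible and nonzero. In the proofs of Lemma~\ref{lem:en} and Proposition~\ref{prop:decay} we drop the index $n$ and put
\[
\cE=\|z\|^2,\qquad\cD=\|\nabla u\|^2+\|j\|^2+\|E\|^2+\|mB\|^2.
\]
The first lemma is what allows the dissipation of $j$ to control $E$.

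\begin{lemma}\label{lem:prod}
Let $s$ be as in (H2) or (H3), and let $\varepsilon,K_0>0$. There is a constant $C$ such that
\[
\|v\times b\|^2\le\varepsilon\|mb\|^2+C\|\nabla v\|^2
\]
for all $v\in H^1$ and $b\in H^s$ with $\|v\|+\|b\|_{H^s}\le K_0$.
\end{lemma}

\begin{proof}
If $d=3$, then $\|v\times b\|\le\|v\|_6\|b\|_3\le CK_0\|\nabla v\|$. Let $d=2$. By Ladyzhenskaya's inequality and \eqref{mflat},
\[
\|v\times b^\flat\|^2\le\|v\|_4^2\|b^\flat\|_4^2\le CK_0^2\|\nabla v\|\,\|mb\|.
\]
Take $\theta=s/(1+s)$, so that $\theta=(1-\theta)s$. By \eqref{P1}, interpolation and \eqref{mflat},
\begin{align*}
\|v\times b^\sharp\|\le C\|v\|_{\dot H^{1-\theta}}\|b^\sharp\|_{\dot H^\theta}
&\le C\|v\|^\theta\|\nabla v\|^{1-\theta}\|b^\sharp\|^\theta\|b\|_{\dot H^s}^{1-\theta}\\
&\le CK_0\|\nabla v\|^{1-\theta}\|mb\|^\theta.
\end{align*}
Young's inequality concludes the proof.
\end{proof}

The second lemma is an energy inequality for the difference with a linear flow. The choice $\bar z=0$ is allowed.

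\begin{lemma}\label{lem:en}
Let $\bar z=\bar z^\flat$ be a solution of \eqref{LIN} with $\|\bar z(0)\|\le K_1$. Set $\tz=(\tu,\tE,\tB)=z_n-\bar z$ and $\tj=j_n-\bar E$. There is a $C^1$ function $L(t)$ such that $\frac12\|\tz\|^2\le L\le2\|\tz\|^2$ and
\begin{multline}\label{Ldot}
L'+\kappa\big(\|\nabla\tu\|^2+\|\tj\|^2+\|\tE\|^2+\|m\tB\|^2\big)\\
\le C\|\bar z\|_\infty^2\big(\cE+\|\bar z\|^2\big)+2\|\bar E\|_\infty\cE^{1/2}\|\tz\|.
\end{multline}
The constants $\kappa>0$ and $C$ depend only on $\mu$, $s$, $\|z_0\|$, $K$ and $K_1$.
\end{lemma}

\begin{proof}
The pair $(\tE,\tB)$ solves \eqref{MAX} with the current $\tj=\tE+\Pi_n(u\times B)$, and
\[
\partial_t\tu-\mu\Delta\tu=\Pi_n\P(j\times B-u\cdot\nabla u).
\]
The projector $\Pi_n$ leaves $\tz$ and $\tj$ unchanged. Hence
\[
\frac12\frac{\rm d}{{\rm d}t}\|\tz\|^2+\mu\|\nabla\tu\|^2+\|\tj\|^2=-(u\cdot\nabla u,\tu)+(j\times B,\tu)+(\tj,u\times B).
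\]
We have $-(u\cdot\nabla u,\tu)=(u\cdot\nabla\tu,\bar u)$ and $(\tj,u\times B)=-(\tj\times B,u)$. Since $j=\tj+\bar E$, the right-hand side equals
\[
(u\cdot\nabla\tu,\bar u)-(\tj\times B,\bar u)+(\bar E\times B,\tu).
\]
By Young's inequality,
\begin{equation}\label{rel}
\frac{\rm d}{{\rm d}t}\|\tz\|^2+\mu\|\nabla\tu\|^2+\|\tj\|^2\le C\|\bar u\|_\infty^2\cE+2\|\bar E\|_\infty\cE^{1/2}\|\tz\|.
\end{equation}

Let $Q=\int q[(\tE,\tB)]\dd\xi$, so that $|Q|\le\frac14\|\tz\|^2$. From \eqref{qdot} and $\|\tE\|^2\le2\|\tj\|^2+2\|u\times B\|^2$ we get
\[
Q'\ge\tfrac12\|m\tB\|^2+\|\tE\|^2-\tfrac92\|\tj\|^2-4\|u\times B\|^2.
\]
Write $u\times B=\tu\times\tB+\bar u\times B+\tu\times\bar B$. By \eqref{enn} and \eqref{K}, the norms $\|\tu\|$ and $\|\tB\|_{H^s}$ are bounded in terms of $\|z_0\|$, $K$ and $K_1$. Lemma~\ref{lem:prod} then gives
\[
4\|u\times B\|^2\le\tfrac14\|m\tB\|^2+C\|\nabla\tu\|^2+C\|\bar z\|_\infty^2\big(\cE+\|\bar z\|^2\big).
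\]
Together with \eqref{rel}, this shows that $L=\|\tz\|^2-\eta Q$ satisfies \eqref{Ldot} when $\eta\in(0,1]$ is small enough.
\end{proof}

Taking $\bar z=0$ and integrating \eqref{Ldot}, we obtain
\begin{equation}\label{tail}
\int_t^\infty\cD\le C\cE(t)\qquad\text{for all }t\ge0.
\end{equation}
Since $\cE$ is non-increasing, the Cauchy--Schwarz inequality yields
\begin{equation}\label{dyad}
\int_0^1\sqrt{\cE\cD}\le C,\qquad\int_T^{2T}\sqrt{\cE\cD}\le CT^{1/2}\cE(T)\quad\text{for }T\ge1.
\end{equation}

\begin{proposition}\label{prop:decay}
The following statements hold uniformly in $n$.
\begin{itemize}
\item[i)] Let $0<\beta<1$, and let $\phi$ be a continuous function such that $\|z_L(t)\|^2\le\phi(t)$ and $(1+t)^\beta\phi(t)$ is non-decreasing. Then $\|z_n(t)\|^2\le C\phi(t)$, where $C$ depends only on $\mu$, $s$, $\beta$, $\|z_0\|$ and $K$.\item[ii)] If \eqref{hyp} holds with $0<\Gamma\le d/2$, then $\|z_n(t)\|^2\le C(1+t)^{-\Gamma}$. If moreover $\Gamma>\frac12$, then
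\begin{equation}\label{ftail}
\int_T^\infty\|j_n\times B_n\|_1\dd t\le C(1+T)^{1/2-\Gamma}\qquad\text{for all }T\ge0.
\end{equation}
\item[iii)] Under the assumption of ii), let $F_n=\int_0^\infty j_n\times B_n\dd t$ if $\Gamma>\frac12$, and $F_n=0$ otherwise. Then, for $t\ge1$,
\[
\big\|z_n(t)-z_L(t)-(e^{\mu t\Delta}\P F_n,0,0)\big\|^2\le C(1+t)^{-d/2}\omega_\Gamma(t)^2.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The proof has five steps.

\paragraph{Step 1. Fourier splitting.}
Let $\bar z$, $\tz$, $L$ and $\kappa$ be as in Lemma~\ref{lem:en}. Put $t_0=\max(1,24/\kappa)$ and
\[
g(t)=\Big(\frac{t_0}{t_0+t}\Big)^{1/2},\qquad I(t)=\int_{|\xi|\le g(t)}|\cF\tz(\xi,t)|^2\dd\xi.
\]
Since $g\le1$, we have $m^2\ge g^2/2$ for $|\xi|>g$. Therefore
\[
\|\nabla\tu\|^2+\|\tE\|^2+\|m\tB\|^2\ge\|m\tz\|^2\ge\frac{g^2}2\big(\|\tz\|^2-I\big)\ge\frac{g^2}4L-\frac{g^2}2I.
\]
The last term of \eqref{Ldot} is at most $L/(t_0+t)+2(t_0+t)\|\bar E\|_\infty^2\cE$. As $\kappa t_0/4\ge6$, we obtain
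\[
L'+\frac5{t_0+t}L\le\frac C{1+t}(I+R),
\]
where
\[
R=(1+t)\big(\|\bar z\|_\infty^2+(1+t)\|\bar E\|_\infty^2\big)\big(\cE+\|\bar z\|^2\big).
\]
Multiplying by $(t_0+t)^5$ and integrating gives
\begin{equation}\label{split}
\|\tz(t)\|^2\le\frac C{(1+t)^5}\Big(\|\tz(0)\|^2+\int_0^t(1+\tau)^4\big(I(\tau)+R(\tau)\big)\dd\tau\Big).
\end{equation}
When $\bar z=0$ we have $\tz=z$ and $R=0$.

\paragraph{Step 2. The low frequencies.}
Let $|\xi|\le1$, so that $\Pi_n$ plays no role. By Duhamel's formula,
\begin{align*}
\widehat u-\widehat u_L&=\int_0^te^{-\mu(t-\tau)|\xi|^2}\cF\P(j\times B-u\cdot\nabla u)\dd\tau,\\
(\widehat E,\widehat B)-(\widehat E_L,\widehat B_L)&=-\int_0^tS(t-\tau,\xi)\big(\cF(u\times B),0\big)\dd\tau.
\end{align*}
We have $|\cF(j\times B)|+|\cF(u\cdot\nabla u)|\le C\sqrt{\cE\cD}$ and $|\cF(u\otimes u)|+|\cF(u\times B)|\le C\cE$. In addition, by \eqref{mflat},
\[
|\xi|\,|\cF(u\times B)|\le C\|\nabla(u\times B^\flat)\|_1+C\|u\times B^\sharp\|_1\le C\sqrt{\cE\cD}.
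\]
Using \eqref{Sd}, we arrive at
\begin{equation}\label{duh}
\widehat z-\widehat z_L=\Big(\int_0^te^{-\mu(t-\tau)|\xi|^2}\cF\P(j\times B)\dd\tau,\,0,\,0\Big)+r(\xi,t),
\end{equation}
where
\begin{equation}\label{rest}
|r(\xi,t)|\le C\int_0^t\min\big(\sqrt{\cE\cD},\,|\xi|\cE\big)\dd\tau+C\int_0^te^{-(t-\tau)}\cE(\tau)\dd\tau.
\end{equation}
In particular,
\begin{equation}\label{low}
|\widehat z-\widehat z_L|\le C\Psi(t)\quad\text{for }|\xi|\le1,\qquad\text{where }\Psi(t)=1+\int_0^t\sqrt{\cE\cD}.
\end{equation}
For $\bar z=0$ this gives
\begin{equation}\label{I0}
I(t)\le2\|z_L(t)\|^2+C(1+t)^{-d/2}\Psi(t)^2.
\end{equation}

\paragraph{Step 3. Proof of i).}
The monotonicity of $(1+t)^\beta\phi$ implies
\[
\int_0^t\phi\le\frac{(1+t)\phi(t)}{1-\beta},\qquad(1+t)\phi(t)\ge\phi(0)\ge\|z_0\|^2.
\]
Let $N(t)=1+\int_0^t\cE\cD/\phi$. By the Cauchy--Schwarz inequality,
\[
\Psi(t)^2\le2+2\int_0^t\phi\,\int_0^t\frac{\cE\cD}\phi\le C(1+t)\phi(t)N(t).
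\]
Since $d\ge2$, \eqref{I0} gives $I\le C\phi N$. The function $(1+t)^4\phi N$ is non-decreasing, so \eqref{split} with $\bar z=0$ yields $\cE\le C\phi N$. Hence $N'\le C\cD N$. By \eqref{tail} and Gronwall's lemma, $N\le\exp(C\|z_0\|^2)$. This proves i).

\paragraph{Step 4. Proof of ii).}
By Theorem~\ref{th:lin}, $\|z_L\|^2\le C(1+t)^{-\Gamma}$. If $\Gamma<1$, we apply i) with $\phi=C(1+t)^{-\Gamma}$. If $\Gamma\ge1$, then i) gives $\cE\le C(1+t)^{-3/4}$, so $\Psi$ is bounded by \eqref{dyad}. Now \eqref{I0} gives $I\le C(1+t)^{-\Gamma}$, because $\Gamma\le d/2$, and \eqref{split} gives $\cE\le C(1+t)^{-\Gamma}$. In all cases, \eqref{dyad} becomes
\begin{equation}\label{dyad2}
\int_{2^k}^{2^{k+1}}\sqrt{\cE\cD}\le C\,2^{k(1/2-\Gamma)},\qquad k\ge0.
\end{equation}
Since $\|j\times B\|_1\le\sqrt{\cE\cD}$, summing over $k$ proves \eqref{ftail}.

\paragraph{Step 5. Proof of iii).}
We now choose
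\[
\bar z(t)=\Pi_1\big(z_L(t)+(e^{\mu t\Delta}\P F_n,0,0)\big).
\]
By \eqref{ftail}, $\|F_n\|_1\le C$. Thus $\|\Pi_1e^{\mu t\Delta}\P F_n\|^2\le C(1+t)^{-d/2}$ and $\|\bar z(t)\|^2\le C(1+t)^{-\Gamma}$. In particular, $K_1$ can be taken independent of $n$. From \eqref{Linf} and ii),
\begin{equation}\label{Rb}
R(t)\le C(1+t)^{1-d/2-2\Gamma}\le C(1+t)^{-d/2}\omega_\Gamma(t)^2.
\end{equation}
We claim that
\begin{equation}\label{claim}
|\cF\tz(\xi,t)|\le C\omega_\Gamma(t)\qquad\text{for }|\xi|\le g(t).
\end{equation}
If $\Gamma\le\frac12$, then $F_n=0$, and the claim follows from \eqref{low} and \eqref{dyad2}.

Let $\Gamma>\frac12$. By \eqref{duh}, $\cF\tz$ is the sum of $r$ and of a term whose only nonzero component is
\begin{equation}\label{corr}
\int_0^\infty\Big(\mathbf 1_{\{\tau<t\}}e^{-\mu(t-\tau)|\xi|^2}-e^{-\mu t|\xi|^2}\Big)\cF\P(j\times B)(\xi,\tau)\dd\tau.
\end{equation}
The factor in parentheses has modulus at most $1$, and at most $\mu\tau|\xi|^2$ when $\tau<t$. For $|\xi|\le g(t)$ it is thus bounded by $C\min\big(1,\frac{1+\tau}{1+t}\big)$. By \eqref{dyad} and \eqref{dyad2}, the modulus of \eqref{corr} is at most
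\[
C\sum_{k\ge0}\min\Big(1,\frac{2^k}{1+t}\Big)2^{k(1/2-\Gamma)}.
\]
This sum is $O((1+t)^{1/2-\Gamma})$ if $\Gamma<\frac32$, and $O((1+t)^{-1}\log(e+t))$ if $\Gamma=\frac32$. In both cases it is $O(\omega_\Gamma(t))$. Moreover, \eqref{rest} gives
\[
|r(\xi,t)|\le Cg(t)\int_0^t(1+\tau)^{-\Gamma}\dd\tau+C(1+t)^{-\Gamma}\le C\omega_\Gamma(t).
\]
This proves \eqref{claim}.

By \eqref{Rb} and \eqref{claim}, $I+R\le C(1+t)^{-d/2}\omega_\Gamma^2$. The function $(1+t)^{4-d/2}\omega_\Gamma^2$ is non-decreasing, so \eqref{split} gives $\|\tz(t)\|^2\le C(1+t)^{-d/2}\omega_\Gamma(t)^2$. Finally, the frequencies $|\xi|>1$ of $z_L$ and of $e^{\mu t\Delta}\P F_n$ decay exponentially in $L^2$ for $t\ge1$, uniformly in $n$. This proves iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The $H^s$ bound is part of Proposition~\ref{prop:exist}. Since $\|z_L(t)\|\to0$, the function
\begin{equation}\label{phi}
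\phi(t)=(1+t)^{-1/2}\max_{0\le\tau\le t}(1+\tau)^{1/2}\|z_L(\tau)\|^2
\end{equation}
tends to zero. It satisfies the assumptions of Proposition~\ref{prop:decay} i) with $\beta=\frac12$. As $z_n(t)\rightharpoonup z(t)$ for every $t$, parts i) and ii) follow from that proposition by weak lower semicontinuity. So does part iii) when $\Gamma\le\frac12$.

Let $\Gamma>\frac12$. By Proposition~\ref{prop:exist} b), the bound \eqref{ftail} holds for $j\times B$ as well. Hence $j\times B$ is integrable and $F_n\to F$ in $\mathcal D'(\R^d)$. The sequence $(F_n)$ is bounded in $L^1\subset H^{-2}$, so it converges weakly in $H^{-2}$. Consequently $e^{\mu t\Delta}\P F_n\rightharpoonup e^{\mu t\Delta}\P F$ in $L^2$ for each $t>0$. We can therefore pass to the limit in Proposition~\ref{prop:decay} iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
a) For $\Gamma>\frac12$ we have $\omega_\Gamma(t)\to0$. Moreover,
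\[
t^{d/2}\big\|e^{\mu t\Delta}\P F-\P(MG_{\mu t})\big\|^2\le\int e^{-2\mu|\eta|^2}\big|\widehat F(\eta/\sqrt t)-\widehat F(0)\big|^2\dd\eta,
\]
and the right-hand side tends to zero because $\widehat F$ is bounded and continuous. So a) follows from Theorem~\ref{th:main} iii).

b) Let $\psi\ne0$ be a real radial Schwartz function on $\R^d$ whose Fourier transform vanishes near the origin. Put $V=\psi e_3$ and $a=1$ if $d=2$. Put $V=e_3\times\nabla\psi$ and $a=3$ if $d=3$. We take
\[
u_0=0,\qquad E_0=\partial_aV,\qquad B_0=\curl V.
\]
When $d=3$ we multiply $\psi$ by a small constant, so that (H3) holds. By \eqref{Sa}, $\|z_L\|$ decays exponentially, and \eqref{hyp} holds with $\Gamma=d/2$. Since $V_a=0$, we have $(E_0\times B_0)\cdot e_a=|\partial_aV|^2$. Hence $\int E_0\times B_0\dd x\ne0$.

We check that $\dive E_n=0$ at all times. If $d=2$, the subspace where $u$ and $B$ are horizontal and $E$ is vertical is invariant under \eqref{APP}, and a vertical field is divergence free. If $d=3$, system \eqref{APP} is invariant under
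\[
(u,E,B)(x)\mapsto\big(Ou,\ (\det O)\,OE,\ OB\big)(O^{-1}x),\qquad O\in\mathrm O(3).
\]
The data are unchanged by every $O$ that fixes $e_3$. By uniqueness for \eqref{APP}, so is $z_n(t)$. Using rotations about the axis and reflections in the meridian planes, we see that $E_n$ is axisymmetric and purely azimuthal. It is therefore divergence free.

Since $j_n=\curl B_n-\partial_tE_n$ and $\dive E_n=\dive B_n=0$, we have the balance of momentum
\[
j_n\times B_n+\partial_t(E_n\times B_n)=\dive\Big(E_n\otimes E_n+B_n\otimes B_n-\tfrac12\big(|E_n|^2+|B_n|^2\big){\rm Id}\Big).
\]
Multiply it by $\chi_\rho=\chi(\cdot/\rho)$, where $\chi$ is a cut-off function equal to $1$ near the origin, and integrate over $[0,T]\times\R^d$. By Proposition~\ref{prop:decay} ii),
\[
\Big|\int_0^T\!\!\int\chi_\rho\,j_n\times B_n-\int\chi_\rho\,\Pi_nE_0\times\Pi_nB_0\Big|\le C(1+T)^{-d/2}+\frac{CT}\rho.
\]
We let $n\to\infty$, then $\rho\to\infty$, then $T\to\infty$. This gives $M=\int E_0\times B_0\dd x$, a vector which is horizontal when $d=2$. The average over directions of $|M-(M\cdot\xi)\xi/|\xi|^2|^2$ is then $\frac{d-1}d|M|^2$. By Plancherel's theorem,
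\[
\|\P(MG_{\mu t})\|^2=\frac{d-1}d\,(8\pi\mu t)^{-d/2}|M|^2.
\]
Part b) now follows from a).
\end{proof}

\section{Further remarks}\label{sec:further}

We record two consequences. The first is that the electric field decays faster than the total energy. It follows at once from Theorem~\ref{th:lin} and Theorem~\ref{th:main} iii), because the correction $F$ affects only the velocity.

\begin{corollary}\label{cor:E}
Under the assumptions of Theorem~\ref{th:main} ii),
\[
\|E(t)\|^2=O\big(t^{-1-\Gamma}+t^{-d/2}\omega_\Gamma(t)^2\big)=o(t^{-\Gamma}).
\]
\end{corollary}

For example, let the data be admissible, with $u_0,B_0\in L^1$. When $d=3$, assume also that $E_0\in L^{3/2}$. The $L^p$--$L^2$ estimates for the heat kernel show that \eqref{hyp} holds with $\Gamma=d/2$. Hence $\|z(t)\|^2=O(t^{-d/2})$. The electric energy $\|E(t)\|^2$ is $O(t^{-2}(\log t)^2)$ in the plane and $O(t^{-5/2})$ in space.

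The second consequence concerns the speed of light $c$. With conductivity $\sigma$, the last two lines of \eqref{NSM} become
\[
\frac1c\partial_tE-\curl B=-j,\qquad j=\sigma(cE+u\times B),\qquad\frac1c\partial_tB+\curl E=0.
\]
The substitution $z^c(x,t)=c\,z(\sigma cx,\sigma c^2t)$ reduces this system to \eqref{NSM} with viscosity $\mu\sigma$. Our results therefore hold for all values of the parameters. In the plane, the decay is uniform as $c\to\infty$.

\begin{corollary}
Let $d=2$ and $\sigma=1$. Let $z_0$ satisfy (H2), and let $z^c$ be the solution with data $z_0$ and speed of light $c$. Then $\sup_{c\ge1}\|z^c(t)\|\to0$ as $t\to+\infty$. If in addition $z_0\in L^p$ with $1<p<2$, then $\sup_{c\ge1}\|z^c(t)\|^2=O(t^{1-2/p})$.
\end{corollary}

\begin{proof}
The rescaled data $c^{-1}z_0(\cdot/c)$ have the same $L^2$ norm as $z_0$, and their field has a smaller $H^s$ norm. So $K$ can be chosen independent of $c\ge1$. We have $c^2m(\xi/c)^2\ge m(\xi)^2$. By \eqref{Sa}, the linear flow $z_L$ of the rescaled data satisfies
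\[
\|z_L(c^2t)\|^2\le\Lambda(t):=4\int e^{-c_1m(\xi)^2t}|\widehat z_0(\xi)|^2\dd\xi,\qquad c_1=\min(2\mu,\tfrac1{10}).
\]
Suppose that $\phi\ge\Lambda$ and that $(1+t)^\beta\phi(t)$ is non-decreasing, with $0<\beta<1$. Then $(1+t)^\beta\phi(t/c^2)$ is non-decreasing too. Proposition~\ref{prop:decay} i) gives $\|z^c(t)\|^2\le C\phi(t)$, with $C$ independent of $c$. For the first assertion, define $\phi$ by \eqref{phi} with $\Lambda$ in place of $\|z_L\|^2$. For the second, the Hausdorff--Young inequality allows us to take $\phi=C(1+t)^{1-2/p}$.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Proposition~\ref{prop:K} here. The planar case is the one in which the damping is used. The three-dimensional bound is due to Ars\'enio and Gallagher \cite{AG}; we include its short proof because we need it for the approximation \eqref{APP}.

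We drop the index $n$, write $\cE_0=\|z_0\|^2$, and decompose $u=a_0+a_1+a_2$, where $a_0=e^{\mu t\Delta}\Pi_nu_0$ and
\[
a_1=-\int_0^te^{\mu(t-\tau)\Delta}\Pi_n\P(u\cdot\nabla u)\dd\tau,\qquad
a_2=\int_0^te^{\mu(t-\tau)\Delta}\Pi_n\P(j\times B)\dd\tau.
\]

\begin{proof}[Proof of Proposition~\ref{prop:K} for $d=2$]
The constants depend only on $\mu$, $s$ and an upper bound for $\cE_0$. Let
\[
X=\int|\xi|^{2s}\ell[(E,B)]\dd\xi,\qquad H=\|mB\|_{\dot H^s}^2.
\]
By \eqref{equiv}, $X$ is equivalent to $\|(E,B)\|_{\dot H^s}^2$. In view of \eqref{enn}, it suffices to bound $X$.

\paragraph{Step 1. Absorbing the low frequencies.}
By \eqref{ldot} with $h=\Pi_n(u\times B)$,
\[
X'+\tfrac18H\le4\|u\times B^\flat\|_{\dot H^s}^2+4\|u\times B^\sharp\|_{\dot H^s}^2.
\]
By \eqref{mflat}, $\|B^\flat\|_{\dot H^{1+s}}^2+\|B^\sharp\|_{\dot H^s}^2\le2H$. Let $\theta=(1+s)/2$, and note that $\theta=\theta s+(1-\theta)(1+s)$. From \eqref{P1}, interpolation and Young's inequality,
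\[
4\|u\times B^\flat\|_{\dot H^s}^2\le C\|u\|_{\dot H^\theta}^2\|B^\flat\|_{\dot H^\theta}^2
\le C\big(\|\nabla u\|^2X\big)^\theta H^{1-\theta}\le\tfrac1{16}H+C\|\nabla u\|^2X.
\]
For $0<\delta\le1$ we have $\|\Pi_\delta u\|_\infty^2\le C\delta^2\cE_0$. Thus \eqref{P2} gives
\[
4\|u\times B^\sharp\|_{\dot H^s}^2\le C\delta^2H+C\big(\|u-\Pi_\delta u\|_\infty^2+\|\nabla u\|^2\big)X,
\]
with $C$ independent of $\delta$. We fix $\delta$ so that $C\delta^2\le\frac1{16}$, and we obtain
\begin{equation}\label{A1}
X'\le C\big(\|u-\Pi_\delta u\|_\infty^2+\|\nabla u\|^2\big)X.
\end{equation}

\paragraph{Step 2. The remaining frequencies of the velocity.}
Let $N\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{A2}
\|(\Pi_N-\Pi_\delta)u\|_\infty^2\le C\log(N/\delta)\,\|\nabla u\|^2.
\end{equation}
For the frequencies above $N$ we use $\|(1-\Pi_N)u\|_\infty\le\int_{|\xi|>N}|\widehat u|\dd\xi$ and treat $a_0$, $a_1$, $a_2$ in turn. Schur's test with the weight $|\xi|^{-1}$ gives
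\[
\int_0^\infty\|\widehat a_0\|_1^2\dd t\le\iint\frac{|\widehat u_0(\xi)||\widehat u_0(\eta)|}{\mu(|\xi|^2+|\eta|^2)}\dd\xi\dd\eta\le C\cE_0.
\]
By the H\"older and Hausdorff--Young inequalities,
\[
\|\widehat a_1(t)\|_1\le C\int_0^t(t-\tau)^{-3/4}\|u\cdot\nabla u\|_{4/3}\dd\tau.
\]
The function $\|u\cdot\nabla u\|_{4/3}\le C\|u\|^{1/2}\|\nabla u\|^{3/2}$ is bounded in $L^{4/3}(\R_+)$ by \eqref{enn}. The Hardy--Littlewood--Sobolev inequality in time then gives $\int_0^\infty\|\widehat a_1\|_1^2\dd t\le C$.

Finally, \eqref{P1} gives $\|j\times B\|_{\dot H^{s-1}}\le C\|j\|X^{1/2}$. Hence
\[
\int_{|\xi|>N}|\widehat a_2(\xi,t)|\dd\xi\le C\int_0^tk_N(t-\tau)\,\|j(\tau)\|\,X(\tau)^{1/2}\dd\tau,
\]
where
\[
k_N(t)=\Big(\int_{|\xi|>N}|\xi|^{2-2s}e^{-2\mu t|\xi|^2}\dd\xi\Big)^{1/2}=N^{2-s}k_1(N^2t).
\]
Since $k_1(t)\le Ct^{s/2-1}e^{-\mu t/2}$, we have $\|k_N\|_{L^1(\R_+)}\le CN^{-s}$. Set $Y(t)=e+\max_{[0,t]}X$. The three estimates, Young's convolution inequality and \eqref{enn} yield
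\begin{equation}\label{A3}
\int_0^t\|(1-\Pi_N)u\|_\infty^2\dd\tau\le C+CN^{-2s}Y(t).
\end{equation}

\paragraph{Step 3. Conclusion.}
Fix $0\le t_1\le t$ and choose $N=Y(t)^{1/(2s)}$. Insert \eqref{A2} and \eqref{A3} in \eqref{A1}, and apply Gronwall's lemma on $[t_1,t]$. This gives constants $C_1,C_2$ such that
\[
Y(t)\le C_1Y(t_1)\exp\Big(C_2\log Y(t)\int_{t_1}^t\|\nabla u\|^2\Big).
\]
If $C_2\int_{t_1}^t\|\nabla u\|^2\le\frac12$, it follows that $Y(t)\le C_1^2Y(t_1)^2$. By \eqref{enn}, the whole half-line $\R_+$ is the union of at most $1+C_2\cE_0/\mu$ consecutive intervals with this property. Iterating over them bounds $Y$ on $\R_+$, independently of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K} for $d=3$]
Now the constants depend only on $\mu$, and we may assume $\cE_0>0$. Let $X=\|\nabla(E,B)\|^2$ and $\mathcal B=\dot B^{3/2}_{2,1}$. We have
\[
\|\nabla(u\times B)\|\le C\big(\|u\|_\infty\|\nabla B\|+\|\nabla u\|_3\|B\|_6\big)\le C\|u\|_{\mathcal B}X^{1/2},
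\]
and therefore
\[
\tfrac12X'+\|\nabla E\|^2\le C\|u\|_{\mathcal B}X^{1/2}\|\nabla E\|.
\]
Suppose that $\|u(t)\|_{\mathcal B}\le\alpha_1(t)+\alpha_2(t)$ with $\alpha_1,\alpha_2\ge0$. Using $\|\nabla E\|\le X^{1/2}$ for $\alpha_1$ and Young's inequality for $\alpha_2$, we get
\begin{equation}\label{A4}
X'\le C(\alpha_1+\alpha_2^2)X.
\end{equation}

For $r=1$ and $r=2$, the solution of $\partial_ta-\mu\Delta a=f$, $a(0)=0$, satisfies
\begin{equation}\label{A5}
\|a\|_{L^r(0,t;\mathcal B)}\le C\|f\|_{L^r(0,t;\dot B^{-1/2}_{2,1})}.
\end{equation}
Indeed, let $f_k=2^{-k/2}\|\dot\Delta_kf\|$, where $\dot\Delta_k$ are the dyadic blocks. Then $\|a\|_{\mathcal B}\le C\sum_k\gamma_k*f_k$, with $\gamma_k(t)=4^ke^{-c_04^kt}\mathbf 1_{\{t>0\}}$ and $c_0>0$. The case $r=1$ is immediate. For $r=2$, pair the sum with a non-negative $\varphi\in L^2(0,t)$. The adjoint convolutions of $\varphi$ with $\gamma_k$ are bounded, uniformly in $k$, by a multiple of the Hardy--Littlewood maximal function of $\varphi$. This maximal function has $L^2$ norm at most $C\|\varphi\|_{L^2}$, and \eqref{A5} follows.

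By \eqref{P1}, the norms of $u\cdot\nabla u$ and $j\times B$ in $\dot B^{-1/2}_{2,1}$ are at most $C\|\nabla u\|^2$ and $C\|j\|X^{1/2}$ respectively. Also, $\|a_0\|_{\mathcal B}\le Ct^{-3/4}\cE_0^{1/2}$. We take
\[
\alpha_1=\mathbf 1_{\{t\le1\}}\|a_0\|_{\mathcal B}+\|a_1\|_{\mathcal B},\qquad
\alpha_2=\mathbf 1_{\{t>1\}}\|a_0\|_{\mathcal B}+\|a_2\|_{\mathcal B}.
\]
Then \eqref{A4}, \eqref{A5} and \eqref{enn} give, for some $C_3=C_3(\mu)\ge1$,
\[
X(t)\le X(0)\exp\Big(C_3\big(1+\cE_0+\cE_0\max_{[0,t]}X\big)\Big).
\]
We fix $C_*=2C_3$ in (H3), so that $\cE_0X(0)\le e^{-4C_3(1+\cE_0)}$. As long as $\cE_0X\le1$ on $[0,t]$, the previous inequality gives $\cE_0X(t)\le e^{-2C_3}<1$. By continuity, $\cE_0X\le1$ for all times. Together with \eqref{enn}, this proves \eqref{K}.
\end{proof}

\end{document}
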